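\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\VV{\mathcal{V}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\lm{\lambda_{\max}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lev}{\operatorname{lev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf Self-interacting random walks without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
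\maketitle

\begin{abstract}
A walk draws each of its steps from one of $k\ge2$ given probability measures, each with support spanning $\R^d$, and the choice may depend on the past. We prove that every such walk is transient when $d\ge 2k$, with no assumption on means or moments. This is optimal: for every $p<2$ there are $k$ symmetric measures on $\Z^{2k-1}$ with $p$ moments, all but one finitely supported, which generate a recurrent walk. For measures with finite variance and arbitrary means, we show that the optimal condition is $d\ge k+2$.
\newline\newline
\emph{Keywords and phrases.} Transience, recurrence, Lyapunov function, heavy tails.
\newline
MSC 2020 \emph{subject classifications.} Primary 60G50; Secondary 60G51, 60J10.
\end{abstract}

\section{Introduction}

Take two symmetric laws on $\Z^4$, each with support generating the lattice. A walker uses the first law when leaving a site for the first time, and the second law otherwise. Benjamini, Kozma and Schapira~\cite{BKS} asked whether this walker must be transient. Their question has no moment assumption.

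Peres, Popov and Sousi~\cite{PPS} gave a positive answer for laws with more than two moments. Their proof works in dimension $3$ as well, and for any way of choosing between the two laws. Here we answer the question as it was posed, and we determine, for any number of laws, the dimension from which transience is automatic. We work in the setting of~\cite{PPS}.

\begin{definition}
Let $\mu_1,\dots,\mu_k$ be probability measures on $\R^d$ and let $(\F_n)$ be a filtration. An \emph{adapted rule} is an adapted sequence $\ell(n)\in\{1,\dots,k\}$. An adapted process $X$ with $X_0=0$ is \emph{generated} by these measures and this rule if, given $\F_n$, the step $X_{n+1}-X_n$ has law $\mu_{\ell(n)}$. We call $X$ \emph{transient} if $|X_n|\to\infty$ a.s., and \emph{recurrent} if a.s.\ it visits $0$ infinitely often.
\end{definition}

A measure $\mu$ is \emph{$d$-dimensional} if its support spans $\R^d$ linearly. It has \emph{$p$ moments} if $\int|x|^p\,d\mu<\infty$. Throughout the paper $k\ge2$.

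For $d$-dimensional measures with mean $0$ and finite variance the picture is known. Two such measures with more than two moments generate only transient walks if $d\ge3$ \cite[Theorem~1.2]{PPS}, while $d$ measures can generate a recurrent walk \cite[Theorem~1.5]{PPS}. Eldan, Nazarov and Peres \cite[Corollary~3 and Theorem~4]{ENP} proved the conjecture of \cite{PPS} that $d\ge k+1$ forces transience. Both transience proofs rest on a trace condition for the covariance matrices. For general measures, the best bound we know of is $d\ge2k+1$. It comes from the first moment argument of \cite[Proposition~1.4]{PPS}, which does not need the mean and moment hypotheses stated there.

Infinite variance was shown to matter for related walks in dimension one by Durrett, Kesten and Lawler~\cite{DKL}. For the first-visit rule with laws that are not $d$-dimensional, see \cite{BKS,PSS} and the recent papers \cite{PQ,Qin}.

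\subsection{Conditions for transience}

\begin{theorem}\label{thm:main}
Let $d\ge2k$ and let $\mu_1,\dots,\mu_k$ be any $d$-dimensional probability measures on $\R^d$. Then every walk generated by these measures and an adapted rule is transient.
\end{theorem}

The case $k=2$ removes both the mean and the moment hypothesis from \cite[Theorem~1.2]{PPS} for all $d\ge4$, and answers the question of~\cite{BKS}. A first moment argument alone cannot reach $d=2k$. Indeed, two independent simple random walks in $\Z^4$ intersect infinitely often~\cite{ET}, so a rule that could see the future steps of each law would be able to return to $0$ infinitely often.

With finite variance far fewer dimensions suffice, even if the measures have drifts.

\begin{theorem}\label{thm:drift}
Let $d\ge k+2$ and let $\mu_1,\dots,\mu_k$ be $d$-dimensional probability measures on $\R^d$ with two moments and arbitrary means. Then every walk generated by these measures and an adapted rule is transient.
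\end{theorem}

Both proofs use the following observation. If $\zeta\in\C^d$ satisfies $\zeta^TM_i\zeta=0$ for all the covariance matrices $M_i$, then the map $x\mapsto\zeta\cdot x$ sends every $M_i$ to an isotropic covariance in the plane. In the diffusion limit the image of a centered walk is thus a conformal martingale in the sense of~\cite{GS}. When $d\ge k+2$ there is a continuum of such maps, and we combine several of them into a Lyapunov function.

\subsection{Recurrence}

One might expect that heavy tails only help a symmetric walk to escape, so that the condition $d\ge k+1$ of~\cite{ENP} would survive. In fact a single measure of infinite variance can almost double the critical dimension.

\begin{theorem}\label{thm:rec}
For every $k\ge2$ and $0<p<2$ there are symmetric probability measures $\mu_1,\dots,\mu_k$ on $\Z^{2k-1}$, each with support generating $\Z^{2k-1}$, and an adapted rule for which the walk is recurrent. The measures $\mu_1,\dots,\mu_{k-1}$ have finite support, $\mu_k$ has $p$ moments, and $\ell(n)$ is a function of $X_0,\dots,X_n$.
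\end{theorem}

\begin{proposition}\label{pro:rec}
For every $k\ge2$ there are $k$ finitely supported measures on $\Z^{k+1}$, each with support generating $\Z^{k+1}$, and an adapted rule for which the walk is recurrent.
\end{proposition}

So Theorems~\ref{thm:main} and~\ref{thm:drift} are optimal. In particular, for two measures in dimension $3$, the mean zero hypothesis of \cite[Theorem~1.2]{PPS} cannot be dropped, and its moment hypothesis cannot be lowered to any order below $2$. The least $d$ for which $k$ $d$-dimensional measures always generate a transient walk is as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & mean $0$ & arbitrary\\ \hline
$p$ moments, $p\ge2$ & $k+1$ \ (\cite{PPS,ENP}) & $k+2$\\
$p$ moments, $p<2$, or no moment assumption & $2k$ & $2k$
\end{tabular}
\end{center}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:first}--\ref{sec:2k} and Theorem~\ref{thm:drift} in Section~\ref{sec:drift}. The recurrent walks are built in Section~\ref{sec:rec}.

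\section{Proofs of transience}

We deduce Theorem~\ref{thm:main} from an estimate that is uniform in the rule.

\begin{proposition}\label{pro:main}
Let $d=2k$ and let $\mu_1,\dots,\mu_k$ be $d$-dimensional, with $\mu_i(\{0\})\ge1/2$. Let $A_n$ be the event that $|X_m|\le1$ for some $m\in[n,2n]$. Then $\P(A_n)\le C(\log n)^{-2}$ for $n\ge2$, where $C$ depends only on the measures.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
After a linear projection we may assume that $d=2k$. Slow the walk down by tossing an independent fair coin at each time, to decide whether it makes its next step or stays put. The slowed walk is generated by the measures $(\delta_0+\mu_i)/2$. Proposition~\ref{pro:main} along $n=2^j$ and the Borel--Cantelli lemma show that it visits the unit ball finitely often. Hence so does $X$. The same applies to $X/R$ for every integer $R\ge1$.
\end{proof}

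Until the end of Section~\ref{sec:2k} we are in the setting of Proposition~\ref{pro:main}. The positive constants $c,C$ depend only on the measures and may change from line to line. We take $n$ large and write $\Lambda=\log n$.

\subsection{First moment estimates}\label{sec:first}

By changing the rule after time $2n$, we may assume that every measure is used infinitely often. Let $S^i_t$ be the sum of the first $t$ steps made with $\mu_i$. As in the proof of \cite[Proposition~1.4]{PPS}, the $S^i$ are independent random walks with step laws $\mu_i$. Moreover, at a bounded stopping time $\sigma$, their unused steps have this same joint law and are independent of $\F_\sigma$. (To check this, take bounded functions $g_{ij}$ with $\int g_{ij}\,d\mu_i=1$, all but finitely many equal to $1$. Evaluate $g_{ij}$ at the $j$th step made with $\mu_i$. The product over the steps made so far is a bounded martingale.)

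For $t\in\Z_+^k$ write $S(t)=\sum_iS^i_{t_i}$ and $|t|=\sum_it_i$. Then $X_m=S(t(m))$, where $t_i(m)$ counts the uses of $\mu_i$ before time $m$.

Let $Z_i\sim\mu_i$ have characteristic function $\phi_i$. The atom at $0$ gives $|2\phi_i-1|\le1$, that is, $|\phi_i|^2\le\Re\phi_i$. Since $\mu_i$ is $d$-dimensional, there is $\xi_0>0$ such that
\begin{equation}\label{eq:phi}
|\phi_i(\xi)|\le e^{-c|\xi|^2}\qquad\text{for }|\xi|\le\xi_0 .
\end{equation}
Following the method of Esseen~\cite{Esseen}, fix a function $h\ge0$ with $h\ge1$ on the unit ball and $h(x)=\int g(\xi)e^{\mathrm i\xi\cdot x}d\xi$, where $g$ is bounded and supported in $\{|\xi|\le\xi_0\}$. A rescaled product of Fej\'er kernels will do. Applying \eqref{eq:phi} to $\E h((S(t)-y)/r)$ gives
\begin{equation}\label{eq:conc}
\P(|S(t)-y|\le r)\le Cr^{2k}(1+|t|)^{-k}\qquad(y\in\R^d,\ r\ge1).
\end{equation}

We first show that a large truncated variance or a large truncated mean already makes $A_n$ unlikely. Put
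\[
V=\max_i\E\big[|Z_i|^2\wedge n\big],\qquad D=\sqrt n\,\max_i\big|\E\big[Z_i;\,|Z_i|\le\sqrt n\big]\big| .
\]

\begin{lemma}\label{lem:first}
We have $\P(A_n)\le C\min\{V^{-1/2},\,(1+V)D^{-1/2}\}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $q=\lfloor n/k\rfloor$ and $s=1-1/n$. If $m\in[n,2n]$, then $t(m)=qe_j+t$ for some $j$ and some $t\in\Z_+^k$ with $|t|\le2n$. Since $s^{2n}\ge1/16$,
\[
\P(A_n)\le16\sum_{j=1}^k\sum_{t\in\Z_+^k}s^{|t|}\,\E h(S(qe_j+t))
=16\sum_{j=1}^k\int\frac{g(\xi)\phi_j(\xi)^q}{\prod_i(1-s\phi_i(\xi))}\,d\xi .
\]
We have $3n|1-s\phi_i|\ge1+n|1-\phi_i|$. Substitute $\xi=\eta/\sqrt n$ and use \eqref{eq:phi} and $d=2k$. For each $i$ we get
\begin{equation}\label{eq:fourier}
\P(A_n)\le C\int_{\R^d}\frac{e^{-c|\eta|^2}}{1+|\psi_i(\eta)|}\,d\eta,\qquad\text{where }\psi_i(\eta)=n\big(1-\phi_i(\eta/\sqrt n)\big).
\end{equation}

Take $i$ attaining the maximum in $V$, and let $z=Z_i/\sqrt n$. Then
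\[
\Re\psi_i(\eta)=V\,\E^*\Big[\frac{1-\cos(\eta\cdot z)}{|z|^2\wedge1}\Big],
\]
where $\E^*$ refers to the law of $z$ biased by $|z|^2\wedge1$. By Jensen's inequality, the integral in \eqref{eq:fourier} is at most
\[
C\sup_{a>0}\int_\R\frac{e^{-cu^2}\,du}{1+V(1-\cos au)/(a^2\wedge1)} .
\]
Cut $\R$ into periods centered at the points of $(2\pi/a)\Z$. Each period contributes at most $CV^{-1/2}(1\vee a)^{-1}$ times the maximum of $e^{-cu^2}$ on it. These maxima sum to at most $C(1\vee a)$, which gives the first bound.

Next take $i$ attaining the maximum in $D$, let $z=Z_i/\sqrt n$ again, and put $b=n\E[z;|z|\le1]$, so that $|b|=D$. From $|\sin u-u|\le u^2$ we get $|\Im\psi_i(\eta)+\eta\cdot b|\le V(1+|\eta|^2)$. Therefore
\[
|\eta\cdot b|^{1/2}\le1+|\eta\cdot b|\le(1+|\psi_i(\eta)|)(1+V)(1+|\eta|^2),
\]
and the second bound follows from \eqref{eq:fourier}.
\end{proof}

By Lemma~\ref{lem:first}, it remains to prove Proposition~\ref{pro:main} for those $n$ that satisfy
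\begin{equation}\label{eq:tame}
V\le\Lambda^4\quad\text{and}\quad D\le\Lambda^{12}.
\end{equation}
For such $n$ and $1\le\rho\le\sqrt n$ we have
\begin{equation}\label{eq:trunc}
\P(|Z_i|>\rho)\le\frac{\Lambda^4}{\rho^2},\qquad
\E[|Z_i|^2;|Z_i|\le\rho]\le\Lambda^4,\qquad
\big|\E[Z_i;|Z_i|\le\rho]\big|\le\frac{2\Lambda^{12}}{\rho}.
\end{equation}

\begin{lemma}\label{lem:occ}
Assume \eqref{eq:tame}. For all $y\in\R^d$ and $r\ge1$,
\[
\E\,\#\{m\le2n:|X_m-y|\le r\}\le\Lambda^{13k}r^2 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that $r\le\sqrt n$. Let $u=\lceil r^2\Lambda^{-13}\rceil$ and $I=\{0,\dots,u-1\}^k$. For $t\in I$, the sum $S(t)$ contains a step longer than $\sqrt n$ with probability at most $k\Lambda^{-9}$. With such steps deleted, it has mean of norm at most $kr/\Lambda$ and total variance at most $kr^2\Lambda^{-9}$. Hence $\P(|S(t)|\le r)\ge1/2$.

Let $\sigma_1$ be the first time that $|X_m-y|\le r$, and let $\sigma_{j+1}$ be the first such time $m\ge\sigma_j+ku$. Let $J$ be the number of $j$ with $\sigma_j\le2n$. The cubes $t(\sigma_j)+I$ are disjoint. Given $\F_{\sigma_j}$, each point $t$ of the $j$th cube satisfies $|S(t)-y|\le2r$ with probability at least $1/2$. By \eqref{eq:conc},
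\[
\tfrac12u^k\,\E J\le\sum_{|t|\le2n+ku}\P(|S(t)-y|\le2r)\le Cr^{2k}\Lambda .
\]
The number of visits is at most $kuJ$, so its mean is at most $C\Lambda^{13(k-1)+1}r^2$.
\end{proof}

\subsection{A Lyapunov function}\label{sec:lyap}

Under \eqref{eq:tame}, the truncated covariance matrices may have condition number $K$ as large as a power of $\log n$, and only about $\log n$ scales are available. We therefore need a Lyapunov function whose decay exponent is much larger than a negative power of $K$. We will obtain an exponent of order $1/\log K$.

We use the following standard fact \cite[Section~I.7]{Hart}. Every irreducible component of the common zero set of $s$ polynomials on $\C^N$ has dimension at least $N-s$. In particular, fewer than $N$ homogeneous equations of positive degree have a common nonzero solution.

For a positive definite matrix $M$, call a positive semidefinite matrix $Q$ \emph{balanced for $M$} if $2\lm(QM)\le\tr(QM)$. This is the non-strict form of the trace condition of~\cite{PPS}. Since $QM$ has the same eigenvalues as $M^{1/2}QM^{1/2}$, sums of balanced matrices are balanced.

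\begin{lemma}\label{lem:forms}
Let $d=2k\ge4$ and $K\ge3$, and let $M_1,\dots,M_k$ be symmetric matrices with $K^{-1}I\le M_i\le KI$. There are matrices $Q_1,\dots,Q_k$, each balanced for all of $M_1,\dots,M_k$, such that
\[
\tfrac12K^{-3}I\le Q_i\le dKI\qquad\text{and}\qquad2\lm(Q_iM_i)\le\Big(1-\frac1{2d}\Big)\tr(Q_iM_i).
\]
\end{lemma}

\begin{proof}[\bf Proof]
We begin with a normalization familiar from Brascamp--Lieb theory (see e.g.~\cite{Barthe}). Minimize $\det M$ over $M=\sum_is_iM_i$, where $s_i>0$ and $\prod_is_i=1$. The minimum exists because $\det M\ge(\max_is_i/K)^d$. At the minimum the numbers $\tr(M^{-1}s_iM_i)$ are equal. Their sum is $d$, so each is $2$. Also $\lm(M^{-1}s_iM_i)\le1$, because $s_iM_i\le M$. Thus $Q_0=(\sum_is_i)M^{-1}$ is balanced for every $M_i$, and $K^{-1}I\le Q_0\le KI$.

Now fix $i$ and put $\widetilde M_j=M_i^{-1/2}M_jM_i^{-1/2}$. Let $a\in\{1,\dots,d\}$. Since $k+1<d$, there is a nonzero $\zeta=v+\mathrm iw\in\C^d$ whose $a$th coordinate is $0$ and which satisfies $\zeta^T\widetilde M_j\zeta=0$ for all $j$. This means that
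\[
v^T\widetilde M_jv=w^T\widetilde M_jw\quad\text{and}\quad v^T\widetilde M_jw=0\qquad\text{for all }j.
\]
By the case $j=i$, we may scale $\zeta$ so that $v,w$ are orthonormal. Let $P_a=vv^T+ww^T$. For each $j$, the matrix $P_a\widetilde M_j$ has exactly two nonzero eigenvalues and they are equal. So $P_a$ is balanced for $\widetilde M_j$. Moreover $P_a\le I-e_ae_a^T$. Hence $P=\sum_aP_a$ has trace $2d$ and satisfies $P\le(d-1)I$.

Set $Q_i=M_i^{-1/2}PM_i^{-1/2}+\frac12K^{-2}Q_0$. This matrix is balanced for every $M_j$ and obeys the stated bounds. Finally $\tr(Q_iM_i)\ge2d$ and $\lm(Q_iM_i)\le d-\frac12$.
\end{proof}

In the setting of Lemma~\ref{lem:forms}, define for $x\ne0$
\[
\beta=\frac1{\log K},\qquad W(x)=\sum_{j=1}^k(x^TQ_jx)^\beta,\qquad
\tau_i(x)=\max_j\frac{\tr(Q_jM_i)}{x^TQ_jx},\qquad|z|_i=|M_i^{-1/2}z| .
\]
The bounds on $Q_j$ and $M_i$ give
\begin{equation}\label{eq:tau}
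cK^{-5}\le\tau_i(x)|x|^2\le CK^5 .
\end{equation}

\begin{lemma}\label{lem:lyap}
There are $\theta,c,C>0$, depending only on $d$, such that $f=W^{-\theta}$ has the following properties for all $i$ and $x\ne0$.
\begin{itemize}
\item[(a)] $c|x|^{-2\beta\theta}\le f(x)\le C|x|^{-2\beta\theta}$.
\item[(b)] $\tr(M_i\nabla^2f(x))\le-c\beta^2\tau_i(x)f(x)$.
\item[(c)] Let $z\in\R^d$ and $s=\tau_i(x)^{1/2}|z|_i$. Then $|\nabla f(x)\cdot z|\le Csf(x)$ and $|z^T\nabla^2f(x)z|\le Cs^2f(x)$. If $s\le1/2$, then $f(x+z)$ differs from its second order Taylor polynomial at $x$ by at most $Cs^3f(x)$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Since $K^\beta=e$ and $\beta\le1$, each term of $W$ is comparable to $|x|^{2\beta}$, with constants depending only on $d$. So the weights $\pi_j=(x^TQ_jx)^\beta/W$ are at least some $\pi_*=\pi_*(d)>0$. We take $\theta=\pi_*/(2d)$, and (a) follows.

For (b) and (c), change coordinates so that $M_i=I$. Write $q_j=x^TQ_jx$, $u_j=\log q_j$ and $a_j=2\tr(Q_j)/q_j$. Then
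\[
\Delta u_j+|\nabla u_j|^2=a_j,\qquad|\nabla u_j|^2\le4\lm(Q_j)/q_j .
\]
By Lemma~\ref{lem:forms} we have $|\nabla u_j|^2\le a_j$, and so $\Delta u_j\ge0$, for every $j$. For $j=i$ we have the stronger bound $|\nabla u_i|^2\le(1-\frac1{2d})a_i$. Put $a=\sum_j\pi_ja_j$. Using $\beta\le1$ in the first line below and the Cauchy--Schwarz inequality in the second,
\begin{align*}
\frac{\Delta W}{W}&=\sum_j\pi_j\big(\beta\Delta u_j+\beta^2|\nabla u_j|^2\big)\ge\beta^2a,\\
\frac{|\nabla W|^2}{W^2}&=\beta^2\Big|\sum_j\pi_j\nabla u_j\Big|^2\le\beta^2a\sum_j\pi_j\frac{|\nabla u_j|^2}{a_j}\le(1-\theta)\beta^2a .
\end{align*}
Therefore
\[
\Delta f=-\theta f\Big(\frac{\Delta W}{W}-(1+\theta)\frac{|\nabla W|^2}{W^2}\Big)\le-\theta^3\beta^2af .
\]
As $a\ge2\pi_*\tau_i$, this proves (b).

If $s\le1/2$, then $z^TQ_jz\le q_j(x)/4$. So on the segment from $x$ to $x+z$, each $q_j$ stays between $q_j(x)/4$ and $9q_j(x)/4$. On this segment the derivatives of $u_j$ of order $m\in\{1,2,3\}$ are at most $C\tau_i(x)^{m/2}$ in absolute value. Hence those of $f$ are at most $C\tau_i(x)^{m/2}f(x)$, which gives (c).
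\end{proof}

\subsection{The critical dimension}\label{sec:2k}

The plan is to find a long range of scales on which the truncated covariance matrices hardly change, and to show that the walk is unlikely to cross this range inwards. Inward crossings are also estimated in~\cite{Qin}, for a different model, using a Lyapunov function whose exponent depends on the scale.

\begin{proof}[\bf Proof of Proposition~\ref{pro:main}]
We may assume \eqref{eq:tame}. Let $H=e^{\sqrt\Lambda}$ and $M_i(r)=\E[Z_iZ_i^T;|Z_i|\le r]$. For $H\le r\le\sqrt n$ we have $cI\le M_i(r)\le\Lambda^4I$. So the nondecreasing function $\sum_i\log\det M_i(r)$ grows by at most $C\log\Lambda$ on this interval. Consider the radii $H^{4j}$, $1\le j\le\sqrt\Lambda/16$. By the pigeonhole principle there is $r\ge H$, with $rH^4\le n^{1/4}$, such that the growth between $r$ and $rH^4$ is at most $C\Lambda^{-1/2}\log\Lambda$.

Fix this $r$, and apply Section~\ref{sec:lyap} with $M_i=M_i(r)$ and $K=\Lambda^4$. Thus $\beta=1/(4\log\Lambda)$. Since $\det(I+B)\ge1+\tr B$ for $B\ge0$, our choice of $r$ gives
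\begin{equation}\label{eq:flat}
\E\big[|Z_i|_i^2;\,r<|Z_i|\le rH^4\big]\le\Lambda^{-1/3}.
\end{equation}

Let $A=7k+3$. Call a step from $x$ to $x'$ a \emph{plunge} if $|x|\ge rH$ and $|x'|<\Lambda^{-A}(|x|\wedge\sqrt n)$. If a step $z$ from $x$ is a plunge, then $|x|\le2|z|$. So $x$ lies in the ball with center $-z$ and radius $2\Lambda^{-A}(|z|\wedge\sqrt n)$, and this radius is at least $1$. Integrating Lemma~\ref{lem:occ} over $z$, we obtain
\begin{equation}\label{eq:plunge}
\P(\text{a plunge occurs by time }2n)\le4\Lambda^{13k-2A}\sum_i\E[|Z_i|^2\wedge n]\le C\Lambda^{-2}.
\end{equation}

For $|x|\ge rH$ let $\delta_i(x)=\E[f(x+Z_i);\,\text{no plunge}]-f(x)$, and put $f_*=(rH^3)^{-2\beta\theta}$.

\begin{claim}\label{cl:drift}
If $rH\le|x|\le rH^3$, then $\delta_i(x)\le0$. If $|x|>rH^3$, then $\delta_i(x)\le\Lambda^Cf_*/(|x|^2\wedge n)$.
\end{claim}

\begin{proof}[\bf Proof]
Write $\rho=|x|\wedge\sqrt n$, $F=\rho^{-2\beta\theta}$ and $\tau=\tau_i(x)$. By Lemma~\ref{lem:lyap}(a) we have $f(x)\le CF$. Since $\Lambda^{2A\beta\theta}=e^{A\theta/2}$, we also have $f(x+z)\le CF$ whenever the step $z$ is not a plunge. Together with Lemma~\ref{lem:lyap}(c), this gives for every $z$, with $s=\tau^{1/2}|z|_i$,
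\begin{equation}\label{eq:taylor}
f(x+z)\1(\text{no plunge})-f(x)\le\nabla f(x)\cdot z+\tfrac12z^T\nabla^2f(x)z+CF\min(s^3,s^2).
\end{equation}

Suppose that $|x|\le rH^3$. Then $f(x)\ge cF$. Splitting according to the size of $Z_i$,
\begin{align*}
\delta_i(x)\le{}&\tfrac12\tr(M_i\nabla^2f(x))+CF\tau\,\E\big[|Z_i|_i^2;\,r<|Z_i|\le rH^4\big]\\
&+\nabla f(x)\cdot\E\big[Z_i;|Z_i|\le rH^4\big]+CF\tau^{3/2}\,\E\big[|Z_i|_i^3;|Z_i|\le r\big]+CF\,\P(|Z_i|>rH^4).
\end{align*}
Both $r/|x|$ and $|x|/(rH^4)$ are at most $1/H$. So by \eqref{eq:trunc} and \eqref{eq:tau}, each term of the second line is at most $F\tau\Lambda^C/H$. Lemma~\ref{lem:lyap}(b) and \eqref{eq:flat} now yield
\[
\delta_i(x)\le F\tau\big(-c(\log\Lambda)^{-2}+C\Lambda^{-1/3}+\Lambda^C/H\big)\le0 .
\]

If $|x|>rH^3$, then $F\le f_*$. Use \eqref{eq:taylor} when $|Z_i|\le\rho$, and the bound $CF$ otherwise. By \eqref{eq:trunc} and \eqref{eq:tau} this gives $\delta_i(x)\le\Lambda^CF/\rho^2$.
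\end{proof}

We return to Proposition~\ref{pro:main}. Let $\sigma$ be the first time that $|X_m|>rH^3$, and let $\sigma'$ be the first later time that $|X_m|<rH$. By Lemma~\ref{lem:occ} and Markov's inequality,
\begin{equation}\label{eq:exit}
\P(\sigma>n)\le\Lambda^{13k}n^{-1/2}.
\end{equation}
On $A_n\cap\{\sigma\le n\}$ we have $\sigma'\le2n$.

For $m\ge\sigma$, let $Y_m=f(X_{m\wedge\sigma'})$ if there is no plunge between times $\sigma$ and $m\wedge\sigma'$, and let $Y_m=0$ otherwise. Then $Y_\sigma\le Cf_*$. By Claim~\ref{cl:drift}, and then by Lemma~\ref{lem:occ} summed over dyadic shells,
\[
\E[Y_{2n};\sigma\le n]\le Cf_*+\Lambda^Cf_*\,\E\sum_{m<2n}\frac{\1(|X_m|\ge1)}{|X_m|^2\wedge n}\le\Lambda^{C}f_* .
\]
If $\sigma'\le2n$ and no plunge occurs by time $2n$, then $Y_{2n}\ge c(rH)^{-2\beta\theta}=cH^{4\beta\theta}f_*$. Hence
\[
\P(\sigma\le n,\ \sigma'\le2n,\ \text{no plunge by time }2n)\le\Lambda^C\exp\big(-\theta\sqrt\Lambda/\log\Lambda\big).
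\]
Adding \eqref{eq:plunge} and \eqref{eq:exit}, we conclude that $\P(A_n)\le C\Lambda^{-2}$.
\end{proof}

\subsection{Measures with drift}\label{sec:drift}

In this section we prove Theorem~\ref{thm:drift}. We write $x=(w,y)$, where $y\in\R^r$ carries the drifts and $w$ is a martingale component of dimension at least $1$. The case $r=0$ is allowed. Call a function $f$ \emph{regular} if $f$, $\nabla_wf$, $\nabla_w^2f$ and $\nabla_yf$ are continuous.

\begin{lemma}\label{lem:crit}
Suppose that each $\mu_i$ has two moments and mean $(0,b_i)$, and that its $w$-marginal has an invertible covariance matrix $M_i$. Let
\[
\LL_i=b_i\cdot\nabla_y+\tfrac12\tr(M_i\nabla_w^2).
\]
Suppose that away from the origin there is a positive regular $f$ with $\LL_if<0$ for all $i$, and that for some $\theta>0$ we have $f(sw,s^2y)=s^{-\theta}f(w,y)$ for all $s>0$. Then every walk generated by the $\mu_i$ is transient.
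\end{lemma}

\begin{proof}[\bf Proof]
Let $\rho=\rho(x)=|w|+|y|^{1/2}$. By homogeneity and compactness, $f\asymp\rho^{-\theta}$ and $\LL_if\le-cf/\rho^2$. For large $\rho$ and $|z|\le\rho/2$, expand $f(x+z)$ to second order in $w$ and to first order in $y$. By homogeneity and uniform continuity, the remainder is at most $f(x)\rho^{-2}(|z|+|z|^2)\,\omega(|z|/\rho)$ in absolute value, where $\omega$ is bounded and $\omega(0+)=0$. For $Z_i\sim\mu_i$ we also have $\E[|Z_i|^m;|Z_i|>\rho/2]=o(\rho^{m-2})$ for $m=0,1,2$. By dominated convergence, for large $\rho$,
\begin{equation}\label{eq:crit}
\E\big[f(x+Z_i);|Z_i|\le\rho/2\big]-f(x)=\LL_if(x)+o(f(x)/\rho^2)\le-cf(x)/\rho^2 .
\end{equation}

Fix a large integer $j$ and start the walk at $x$. Stop it when $\rho<2^j$, and kill it at its first step longer than half the current value of $\rho$. By \eqref{eq:crit}, it is stopped before being killed with probability at most $C(2^j/\rho(x))^\theta$.

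For $l\ge j$, apply \eqref{eq:crit} from the first entrance into the shell $\{2^l\le\rho<2^{l+1}\}$. This shows that the expected time spent in that shell before stopping or killing is at most $C4^l$. So the probability of being killed is at most
\[
\eps_j=C\sum_{l\ge j}\sum_i4^l\,\P(|Z_i|>2^{l-1}),
\]
which tends to $0$ as $j\to\infty$, because the second moments are finite.

The walk is a.s.\ unbounded, since for some $c>0$ every $\mu_i$ gives mass at least $c$ to $\{w_1>c\}$. Apply the two bounds above at the first time that $\rho$ exceeds $R$, and let $R\to\infty$. We find that $\{\rho<2^j\}$ is visited infinitely often with probability at most $\eps_j$. These events increase with $j$, so they all have probability $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:drift}]
Let $r$ be the dimension of the span of the means. Relabel the measures and choose linear coordinates $(w,y)\in\R^{d-r}\times\R^r$ so that $\mu_i$ has mean $(0,b_i)$, with $b_i=e_i$ for $i\le r$. The covariance matrices $M_i$ of the $w$-marginals are invertible. For $\zeta\in\C^{d-r}$ put
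\[
q_i(\zeta)=\zeta^TM_i\zeta,\qquad\eta_\zeta(y)=\sum_{i\le r}q_i(\zeta)y_i,\qquad
\VV=\{\zeta:\eta_\zeta(b_i)=q_i(\zeta)\text{ for all }i\}.
\]
The conditions for $i\le r$ hold trivially. So $\VV$ is defined by $k-r$ homogeneous equations in $d-r\ge k-r+2$ variables.

If $\VV$ contains a nonzero real vector $\zeta$, then $\eta_\zeta(b_i)>0$ for all $i$, and the walk is transient by the law of large numbers for martingales. So we assume that it does not. Then $\Re\zeta$ and $\Im\zeta$ are linearly independent for each nonzero $\zeta\in\VV$, and hence $|q_i(\zeta)|<\bar\zeta^TM_i\zeta$.

Fix a nonzero $\zeta\in\VV$. Let $\nu(y)=(|\eta_\zeta(y)|^2+\delta|y|^2)^{1/2}$, with $\delta>0$ so small that $\nu(b_i)<\bar\zeta^TM_i\zeta$ for all $i$. Let $G_y$ be the centered Gaussian variable in $\C$ with $\E|G_y|^2=\nu(y)$ and $\E G_y^2=-\eta_\zeta(y)$. Both eigenvalues of its covariance matrix are of order $|y|$. Define
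\[
U(v,y)=\E\log|v+G_y|\quad(v\in\C),\qquad u_\zeta(w,y)=U(\zeta\cdot w,y).
\]
Then $U(sv,s^2y)=U(v,y)+\log s$. For $y\ne0$ the function $U$ is smooth, and $\Delta_vU>0$, since it is $2\pi$ times a Gaussian density. With $\partial_v$ the complex derivative, the heat equation gives
\begin{equation}\label{eq:heat}
b\cdot\nabla_yU=-\Re\big(\eta_\zeta(b)\,\partial_v^2U\big)+\tfrac14\big(b\cdot\nabla\nu(y)\big)\Delta_vU .
\end{equation}

As $(v,y)\to(v_0,0)$ with $v_0\ne0$, the function $U$ and all its $v$-derivatives tend to those of $\log|v|$ at $v_0$. In particular $\Delta_vU\to0$. Since $\nabla\nu$ is bounded, \eqref{eq:heat} shows that $\nabla_yU$ also has a limit. So $U$ is regular away from the origin. By homogeneity, $e^{3U}$ extends to a regular function which vanishes at the origin, together with the derivatives in question.

We have $\frac12\tr(M_i\nabla_w^2u_\zeta)=\Re(q_i(\zeta)\partial_v^2U)+\frac14\bar\zeta^TM_i\zeta\,\Delta_vU$. Add \eqref{eq:heat} with $b=b_i$. The first terms cancel because $\zeta\in\VV$, and we get
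\[
\LL_iu_\zeta=\tfrac14\big(\bar\zeta^TM_i\zeta+b_i\cdot\nabla\nu(y)\big)\Delta_vU>0\qquad(y\ne0),
\]
since $b_i\cdot\nabla\nu\ge-\nu(b_i)$. If $y=0$ and $\zeta\cdot w\ne0$, then $\LL_iu_\zeta=0$ by continuity, or by direct computation when $r=0$.

To obtain a strict inequality on $\{y=0\}$ we use several vectors $\zeta$. Let $E$ be the real span of the real and imaginary parts of the elements of $\VV$. The functions $u_\zeta$ depend on $w$ only through its orthogonal projection onto $E$. It suffices to prove transience of the projected walk, so from now on $w\in E$.

For $w\ne0$ the set $\{\zeta\in\VV:\zeta\cdot w=1\}$ is nonempty. By the dimension bound of Section~\ref{sec:lyap}, it has positive dimension. Therefore $\Re\zeta$ is not constant on it, since a holomorphic disc with constant real part is constant. For $\zeta$ in this set we have $\nabla_wu_\zeta(w,0)=\Re\zeta$. By compactness of the unit sphere of $E$, we can thus choose a finite set $\VV_0\subset\VV\setminus\{0\}$ with the following property. For every $w\ne0$, there are two elements $\zeta\in\VV_0$ with $\zeta\cdot w\ne0$ and with different gradients $\nabla_wu_\zeta(w,0)$.

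The function $W=\sum_{\zeta\in\VV_0}e^{3u_\zeta}$ is positive and regular away from the origin. Put $\pi_\zeta=e^{3u_\zeta}/W$ and $g=\sum\pi_\zeta\nabla_wu_\zeta$, where the sums run over the $\zeta$ with $\pi_\zeta>0$. Then
\[
\LL_i\log W=3\sum\pi_\zeta\,\LL_iu_\zeta+\frac92\sum\pi_\zeta\big|M_i^{1/2}(\nabla_wu_\zeta-g)\big|^2 .
\]
Both sums are nonnegative. The first is positive if $y\ne0$, and the second is positive if $y=0$. By homogeneity and compactness, for small $\theta>0$,
\[
\LL_iW^{-\theta}=-\theta W^{-\theta}\Big(\LL_i\log W-\frac\theta2\big|M_i^{1/2}\nabla_w\log W\big|^2\Big)<0 .
\]
Lemma~\ref{lem:crit} applied to $W^{-\theta}$ completes the proof.
\end{proof}

\section{Drift or heavy tails may yield a recurrent walk}\label{sec:rec}

We begin with the easier of the two examples.

\begin{proof}[\bf Proof of Proposition~\ref{pro:rec}]
In $\Z^{k-1}$ let $v_i=e_i$ for $i<k$ and $v_k=-(e_1+\dots+e_{k-1})$. Let $\mu_i$ be the product of the uniform law on $v_i+\{-2,\dots,2\}^{k-1}$ and the step law of simple random walk on $\Z^2$. At $(y,w)\in\Z^{k-1}\times\Z^2$, use the first $i$ that minimizes $v_i\cdot y$. This minimum is at most $-c|y|$.

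The first component is then an irreducible aperiodic Markov chain. It is positive recurrent, by Foster's criterion~\cite{FMM} applied to $|y|^2$. The second component is an independent planar simple random walk. So the Markov chain $X$ satisfies $\P(X_{2n}=0)\ge c/n$, and it is recurrent.
\end{proof}

We turn to Theorem~\ref{thm:rec}, and first describe the idea informally. Split $\R^{2k-1}$ into $k-1$ planes and a line. Each of the first $k-1$ measures is close to Brownian motion in its own plane. Planar Brownian motion has no drift on the logarithmic scale, so some extra inward push is needed.

The last measure supplies this push, and it also controls the line. Its jumps in the planes have very lacunary sizes, so at a suitable scale it moves each planar coordinate almost exactly along $\Z$. A planar Brownian motion cannot easily find one tiny disc, but it does find one disc out of a long row of tiny discs centered at integers. Once it has done so, the last measure can carry that disc to the origin.

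We carry this out for L\'evy processes in Section~\ref{sec:schedule}, and pass to the lattice in Section~\ref{sec:lattice}.

\subsection{A schedule in continuous time}\label{sec:schedule}

Let $m=k-1$ and $d=2m+1$. Write $x=(x_1,\dots,x_m,z)\in\C^m\times\R$ and $\|x\|=\max(|x_1|,\dots,|x_m|,|z|)$. Fix $\alpha\in(p,2)$ with
\[
\gamma:=\frac2\alpha-1\le\frac1{2m}.
\]
In particular $\alpha\ge4/3$. Let $L$ be a large integer and put
\[
N=e^L,\qquad\eta=\frac1{2N},\qquad\kappa=\frac{2-\alpha}4,\qquad T_j=L^{2-2j}\quad(1\le j\le m).
\]
The constants $c,C$ now depend only on $m$ and $\alpha$, while $C_L$ may also depend on $L$.

We use independent L\'evy processes $Y^1,\dots,Y^k$ in $\R^d$. For $j\le m$, the process $Y^j$ is a standard planar Brownian motion in the coordinate $x_j$, and its other coordinates are $0$. The last process $Y^k=(U_1,\dots,U_m,Z)$ has independent real components:
\begin{itemize}
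\item $Z$ is symmetric $\alpha$-stable, with $\E e^{\mathrm iuZ(t)}=e^{-t|u|^\alpha}$;
\item $U_j$ is a symmetric pure jump process which, for each $h\in\Z$, makes jumps $\pm N^h$ at total rate $L^{2j}N^{-\alpha h}$.
\end{itemize}
For every $h\in\Z$ we have the equalities in law
\begin{equation}\label{eq:scale}
N^{-h}Y^j(N^{2h}\,\cdot)\overset{d}{=}Y^j\quad(j\le m),\qquad N^{-h}Y^k(N^{\alpha h}\,\cdot)\overset{d}{=}Y^k .
\end{equation}

Write $U_j=J_j+R_j$, where $J_j$ consists of the jumps $\pm1$. Bound the small jumps by Doob's $L^2$ inequality, and the large ones by their total size. Since $\alpha-1\ge2\kappa$, we get for $T\ge1$
\begin{equation}\label{eq:R}
\E\sup_{t\le T}|R_j(t)|\le CL^{2m}TN^{-2\kappa},\qquad\E\sup_{t\le T}\|Y^k(t)\|\le CL^{2m}T .
\end{equation}

Let $\Gamma\subset\C$ be the union of the closed discs of radius $1/N$ centered at $1,\dots,L$.

\begin{lemma}\label{lem:hit}
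The following hold for large $L$.
\begin{itemize}
\item[(a)] Planar Brownian motion started at $v$ enters $\{|\cdot|\ge N/2\}$ before $\Gamma$ with probability at most $(2+\log(|v|+L))/L$.
\item[(b)] Let $a\in\{1,\dots,L\}$ and $|z|\le T_j^{1/\alpha}$. With probability at least $cL^{-\gamma}$, there is $t\le2T_j$ with $J_j(t)=-a$ and $|z+Z(t)|\le\eta$.
\item[(c)] The process $z+Z$ avoids $0$ up to time $L^4$ with probability at most $C|z|^{\alpha-1}/L$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
(a) We may assume that $v\notin\Gamma$. The function $g(v)=2+L^{-1}\sum_{a=1}^L\log|v-a|$ is harmonic outside $\Gamma$. It is positive there, because at most one term of the sum is below $-\log2$, and that term is at least $-L$. Also $g(v)\ge L$ for $|v|\ge N/2$. Now apply optional stopping.

(b) Let $B=\{-a\}\times[-\eta,\eta]$. For $t\in[T_j,2T_j]$, the walk $J_j$ has made on average between $L^2$ and $2L^2$ jumps by time $t$. By the local limit theorem, $\P(J_j(t)=-a)\ge c/L$. The stable density is positive and continuous, and $\eta\le T_j^{1/\alpha}$. So the expected time that $(J_j,z+Z)$ spends in $B$ before $2T_j$ is at least $c\eta L^{-1}T_j^{1-1/\alpha}$.

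On the other hand, starting from any point of $B$, the expected total time in $B$ is at most
\[
C\int_0^\infty\min\big(1,(L^{2j}t)^{-1/2}\big)\,\eta\,t^{-1/\alpha}\,dt=C\eta L^{-2j(1-1/\alpha)} .
\]
The integral converges because $1<\alpha<2$. By the strong Markov property, the probability of hitting $B$ by time $2T_j$ is at least the ratio of these two bounds, which is $cL^{1-2/\alpha}$.

(c) Let $u_q(z)=\frac1{2\pi}\int\frac{\cos(zu)}{q+|u|^\alpha}\,du$ be the resolvent density of $Z$. It is bounded and continuous, so the hitting time $\sigma$ of $0$ from $z$ satisfies $\E e^{-q\sigma}=u_q(z)/u_q(0)$; see \cite[Section~II.5]{Bertoin}. We have $u_q(0)=cq^{1/\alpha-1}$ and $u_q(0)-u_q(z)\le C|z|^{\alpha-1}$. Hence $\P(\sigma>1/q)\le C|z|^{\alpha-1}q^{1-1/\alpha}$. Take $q=L^{-4}$ and recall that $1-1/\alpha\ge1/4$.
\end{proof}

Start from a point $x$ with $\|x\|\le1$. We move it by running one of the processes $Y^i$ at a time and adding its increments to the position. Each process is resumed from where it was last paused. The \emph{schedule} consists of the phases $A_1,B_1,\dots,A_m,B_m,C,D_1,\dots,D_m$, in this order.
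\begin{itemize}
\item[$A_j$:] Run $Y^j$ until $x_j\in\Gamma$ or $|x_j|\ge N/2$. In the first case, let $a_j$ be the center of the disc that was hit. In the second case we say that $A_j$ \emph{fails}, and we skip $B_j$.
\item[$B_j$:] Run $Y^k$ for time at most $2T_j$. Stop as soon as the increment of $J_j$ in this phase equals $-a_j$ and, at the same time, $|z|\le\eta$.
\item[$C$:] Run $Y^k$ for time at most $L^4$. Stop as soon as $|z|\le\eta$.
\item[$D_j$:] Run $Y^j$ until $|x_j|\in[0,\eta]\cup\{1/2\}\cup[N/2,\infty)$.
\end{itemize}
Let $x'$ be the final position. The process $Y^k$ is run for time at most $2L^4$, and each Brownian motion is run for expected time at most $N^2$. For $y\in\R^d$, let $\lev(y)$ be the least integer $h\ge-1$ with $\|y\|\le N^h$.

\begin{proposition}\label{pro:level}
If $L$ is large, then for every $x$ with $\|x\|\le1$ and every random vector $e$ with $\E\|e\|\le N^{-2}$,
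\[
\E\lev(x'+e)\le-cL^{-1/2}.
\]
No independence between $e$ and $x'$ is assumed.
\end{proposition}

\begin{proof}[\bf Proof]
We first bound the chance of moving outwards. Let $G$ be the sum of the norms of the displacements in the phases $B_1,\dots,B_m,C$. By \eqref{eq:R} and the definition of the schedule,
\begin{equation}\label{eq:G}
\E G\le CL^{2m+4},\qquad\|x'\|\le N/2+G .
\end{equation}
At the start of $A_j$ we have $|x_j|\le1+G$. By Lemma~\ref{lem:hit}(a) and Jensen's inequality, $A_j$ fails with probability at most $CL^{-1}\log L$.

Before phase $C$, the process $Y^k$ has run for time at most $4$. So at the start of that phase $\E|z|\le C$. By Lemma~\ref{lem:hit}(c), it ends with $|z|>\eta$ with probability at most $C/L$.

If $D_j$ starts from $x_j$, it ends in $[N/2,\infty)$ with probability at most $\log^+(2|x_j|)/L$. Unless $A_j$ failed, this starting point satisfies $|x_j|\le L+1+G$. Combining these estimates,
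\begin{equation}\label{eq:up}
\P(\|x'\|>1/2)\le CL^{-1}\log L .
\end{equation}

Next we bound the chance of moving inwards. Call $B_j$ \emph{good} if it is not skipped, it reaches its stopping condition, and during it $J_1,\dots,J_{j-1}$ do not jump and each $R_i$ moves by at most $N^{-\kappa}$.

Suppose that $B_1,\dots,B_{j-1}$ were good and that $A_j$ did not fail. Then $B_j$ starts with $|z|\le T_j^{1/\alpha}$. In the next $2T_j$ units of time of $Y^k$, the processes $J_1,\dots,J_{j-1}$ make no jump with probability at least $e^{-2m}$. By \eqref{eq:R}, with probability at least $1/2$ no $R_i$ moves by more than $N^{-\kappa}$ in that time. These two events and the event of Lemma~\ref{lem:hit}(b) are independent. So the probabilities $q_j$ that $B_1,\dots,B_j$ are all good satisfy
\[
q_0=1,\qquad q_j\ge cL^{-\gamma}\big(q_{j-1}-CL^{-1}\log L\big).
\]
Since $m\gamma\le1/2$, it follows that $q_m\ge cL^{-1/2}$.

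If all the $B_j$ are good, then phase $C$ takes no time. Moreover each $D_j$ starts with $|x_j|\le1/N+mN^{-\kappa}\le\frac12N^{-\kappa/2}$. Since $\log|\cdot|$ is harmonic, $D_j$ then ends in $[0,\eta]$ with conditional probability at least $\kappa/2$. Hence
\begin{equation}\label{eq:down}
\P(\|x'\|\le\eta)\ge cL^{-1/2}.
\end{equation}

Finally $\P(\|e\|>\eta)\le2/N$. By \eqref{eq:G}, \eqref{eq:up} and \eqref{eq:down},
\begin{align*}
\E\lev(x'+e)&=-\P(\|x'+e\|\le1/N)+\sum_{h\ge0}\P(\|x'+e\|>N^h)\\
&\le-cL^{-1/2}+CL^{-1}\log L+\frac4N+\sum_{h\ge1}\frac{CL^{2m+4}}{N^h}.
\end{align*}
For large $L$ the first term dominates.
\end{proof}

\subsection{Passing to the lattice}\label{sec:lattice}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rec}]
Fix $L$ as in Proposition~\ref{pro:level}. Cut the path of each $Y^i$ into i.i.d.\ \emph{pieces}. For $i\le m$, a piece ends when the path first reaches distance $1$ from the start of the piece. For $i=k$, each piece has duration $1$. Let $\Delta^i$ be the displacement over one piece. For a small $\eps>0$, to be chosen below, let $\mu_i$ be the law of
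\[
\xi^i=[\Delta^i/\eps]+\chi .
\]
Here $[\,\cdot\,]$ rounds each real coordinate towards $0$, and $\chi$ is independent and uniform on $\{-1,0,1\}^d$. These measures are symmetric and their supports generate $\Z^d$. The first $m$ have finite support, and $\mu_k$ has $p$ moments because $p<\alpha$. The rounding error $\eps\xi^i-\Delta^i$ is symmetric, and its coordinates are bounded by $2\eps$.

A \emph{round of level $h\ge0$} starts from a site $y\in\Z^d$ with $\|\eps y\|\le N^h$. We follow the schedule from $x=\eps N^{-h}y$, using fresh copies of the processes rescaled as in \eqref{eq:scale}. The paths are revealed one piece at a time. Whenever the schedule needs more of $Y^i$ than has been revealed, we draw the next piece together with its $\chi$, and the lattice walk makes the corresponding step $\xi^i$. The index $i$ is chosen before the piece is drawn. So this is an adapted rule for the filtration generated by the draws.

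When the schedule is complete, the walk is at a site $y'$ with $\eps N^{-h}y'=x'+e$. The vector $N^he$ is the sum of the rounding errors and of the unused remainders of the last pieces.

The remainder of a Brownian piece has norm at most $2$. Given the Brownian motions, the total running time of $Y^k$ is a stopping time for $Y^k$. So the remainder of its last piece has expected norm at most $\E\sup_{t\le1}\|Y^k(t)\|\le C_L$.

The round uses at most $2L^4N^{\alpha h}+1$ pieces of $Y^k$. A Brownian piece has mean duration $1/2$, and the unused part of the last one has mean duration at most $1/2$. By Wald's identity, the round uses on average at most $2N^{2h+2}+1$ pieces of each Brownian motion. Thus the expected number of steps is at most $C_LN^{2h}$. The rounding errors are martingale differences, so their sum has second moment at most $C_L\eps^2N^{2h}$. Altogether,
\[
\E\|e\|\le C_L(N^{-h}+\eps).
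\]
Fix $\eps$ and $h_0$ so that this is at most $N^{-2}$ for all $h\ge h_0$.

After a round of level $h>h_0$, start a round of level $h+\lev(x'+e)$, and continue until the level equals $h_0$. By Proposition~\ref{pro:level}, the level decreases in conditional expectation by at least $cL^{-1/2}$ per round. It never drops by more than $1$, so it reaches $h_0$ after finitely many rounds a.s. Hence from any site the walk can be steered a.s.\ into the finite set $\{y\in\Z^d:\|\eps y\|\le N^{h_0}\}$.

From this set, a fixed number of steps with $\mu_1$ visits $0$ with probability bounded below. Alternating the two procedures, we obtain from any site a rule that visits $0$ at a positive time a.s.

It remains to remove the extra randomness from the rule. For each site $y$ choose $n(y)$ so that, starting from $y$, the rule above visits $0$ during $[1,n(y)]$ with probability at least $1/2$. By backward induction, the maximum of this probability over all adapted rules is attained by a rule that depends only on the time and the current position. Follow that rule for $n(y)$ steps, and then repeat from the new position. The resulting rule is a function of the past trajectory. By the conditional Borel--Cantelli lemma, the walk visits $0$ infinitely often a.s.
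\end{proof}

\section*{A question}

Our results locate the transition on the scale of power moments, but not more finely. Let $\mu_1,\mu_2$ be symmetric $3$-dimensional measures on $\Z^3$. How slowly can $\max_i\int(|x|^2\wedge R^2)\,d\mu_i$ grow with $R$ if the two measures generate a recurrent walk? By~\cite{ENP} it must be unbounded, and by Theorem~\ref{thm:rec} it can be $O(R^\delta)$ for any given $\delta>0$.

\end{document}
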